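# A Complete Taxonomy of Prediction for Presents of Any Duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal predictor and an optimal retrodictor surround each measurement of a stochastic process with four causal states. Jurgens and Crutchfield reported that the information diagram of these five variables has fourteen nonzero atoms, and left presents longer than one measurement for later work. We show that the correct number is twenty-one. The seven missing atoms are governed by three new nonnegative measures, each of which is positive for a simple binary process. We then solve the problem for a present of any duration $L$. We identify exactly which atoms can be nonzero: there are $21,103,477,\dots$, growing as $((5+\sqrt{17})/2)^L$. We also find every linear identity among them, which leaves $14,54,230,\dots$ independent measures. All are calculable in closed form. Finally, no finite list of linear inequalities describes their range.

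## I. Introduction

How many kinds of information are involved in a prediction? The answer has grown as more of the predictor has been brought into view. Shannon's entropy rate gives one number, the surprise in a measurement given its past [1]. Comparing the measurement with both past and future gives the five atoms of the "anatomy of a bit" [2]. That anatomy extends to a longer present when the present is treated as a single variable [3].

Computational mechanics adds the model. The forward causal states form a process's minimal optimal predictor [4], and the reverse causal states form its minimal optimal retrodictor [5, 6]. The diagram of one past, one future, and their two minimal sufficient statistics has five nonzero atoms [7].

The closest work to ours is that of Jurgens and Crutchfield [8]. They placed a measurement between the causal states that precede and follow it, obtained fourteen atoms, and showed how to calculate them from the bidirectional machine. They proposed extending the analysis to blocks of measurements. To our knowledge this has not been done.

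Their reduction to fourteen uses causal shielding to discard ten atoms. However, a conditional independence need not survive further conditioning, and in an irreducible atom every other variable is conditioned on. Seven of the ten discarded atoms can be nonzero. For the noisy parity process of Sec. V, their formulas for the four parts of the ephemeral information add up to $4/3$ of the whole.

The following repairs the taxonomy and completes it.

1. For every duration $L$ we determine all nonvanishing atoms and all linear identities (Theorem 1).
2. For $L=1$ we give the twenty-one atoms, their signs, and an exact criterion for when fourteen suffice (Theorem 2).
3. We show that the range of the atoms is not polyhedral (Theorem 3).

The first result resembles the description of vanishing atoms of a Markov random field by graph connectivity [9]. Here, though, the states are updated deterministically in two opposite directions, and this produces cancellations among atoms that do not vanish.

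We first recall information atoms and causal states, and show how to realize a prescribed local structure in a stationary process. We then develop the taxonomy, work two examples, and give an algorithm.

## II. Information Theory

All variables in an information diagram below take finitely many values, and logarithms are base 2. Let $V$ be a finite set of variables. Its *entropy vector* is $\mathbf h=(H[S])_{\emptyset\ne S\subseteq V}$. For a nonempty $U\subseteq V$ and a disjoint set $K$, the multivariate mutual information is

$$
I[*U\mid K]=\sum_{\emptyset\neq S\subseteq U}(-1)^{|S|-1}H[S\mid K].
$$

For nonempty $A\subseteq V$, write $\bar A=V\setminus A$. The *irreducible atom* of $A$ is $\alpha(A)=I[*A\mid \bar A]$. The atoms are linear coordinates for $\mathbf h$, and [10]

$$
I[*U\mid K]=\sum_{U\subseteq A\subseteq V\setminus K}\alpha(A). \tag{1}
$$

We use two facts. Both follow by cancelling terms in the alternating sum.

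**(F1)** If some member of $U$ is a function of $K$, then $I[*U\mid K]=0$.

**(F2)** If $U$ splits into two nonempty groups that are independent given $K$, then $I[*U\mid K]=0$.

## III. Optimal Models

### A. Causal states and windows

The forward causal state $P_t=\mathcal S_t^+$ is the conditional law of $X_tX_{t+1}\dots$ given $\dots X_{t-2}X_{t-1}$. The reverse causal state $R_t=\mathcal S^-_t$ is the conditional law of that past given that future. We call a process *finite* if it is stationary and ergodic and has finitely many symbols, forward states, and reverse states. This is the class studied in Ref. [8].

A present of duration $L$ involves the $3L+2$ variables

$$
V_L=\{P_0,\dots,P_L\}\cup\{R_0,\dots,R_L\}\cup\{X_0,\dots,X_{L-1}\}.
$$

We call $Y_{-1}=P_0$, $Y_t=X_t$ for $0\le t<L$, and $Y_L=R_L$ the *sources*.

**Definition 1.** For $L\geq0$, an *$L$-window* is any joint distribution of $V_L$ with two properties.

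- **(W1) Unifilarity.** For $0\le t<L$, $P_{t+1}$ is a function of $(P_t,X_t)$, and $R_t$ is a function of $(X_t,R_{t+1})$.
- **(W2) Shielding.** For $0\le t\le L$, the blocks $Y_{<t}$ and $Y_{\ge t}$ are independent given $P_t$. They are also independent given $R_t$.

In a window, $P_t$ is a function of $Y_{<t}$ and $R_t$ is a function of $Y_{\ge t}$. It follows that restricting a window to a shorter time interval gives a window.

The causal states of a finite process form a window [4, 6]. A general window need not be stationary, and its states need not be minimal. Let $\mathcal W_L$ be the linear span of the entropy vectors of $L$-windows. Let $\mathcal E_L\subseteq\mathcal W_L$ be the span of those that come from finite processes.

### B. From windows to processes

We *pad* an $N$-window by setting $X_{-1}=P_0$ and $X_N=R_N$ and making all other variables outside the window constant. Properties (W1) and (W2) then hold at all times.

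Let $E_s\mathbf h$ be the entropy vector of the padded window on the times $s,\dots,s+L$. Every padded variable is a constant or a copy of an original variable. So $E_s:\mathcal W_N\to\mathcal W_L$ is linear, and it is zero for all but finitely many $s$.

**Lemma 1 (Realization).** *If $\mathbf h$ is the entropy vector of an $N$-window, then $\sum_sE_s\mathbf h$ is a limit of entropy vectors of $V_L$ in finite, finitely dependent processes.*

*Proof.* We first make the states minimal. Flag each $j\in\{-1,\dots,N\}$ independently with probability $\theta\in(0,1)$, independently of the window. Let $\tilde X_j$ consist of $X_j$ together with $(P_j,R_{j+1})$ if $j$ is flagged, and together with a blank otherwise. Let $\tilde P_t$ and $\tilde R_t$ be the causal states of the finite word $\tilde X_{-1}\dots\tilde X_N$.

By (W1), $\tilde X_{\ge t}$ is a function of $P_t$, $X_{\ge t}$, and the flags at $j\geq t$. So, if no $j<t$ is flagged, (W2) shows that the conditional law of $\tilde X_{\ge t}$ given $\tilde X_{<t}$ depends only on $P_t$. For $0\le t\le N$, different values of $P_t$ give different laws, because $\tilde X_t$ displays $P_t$ with positive probability. For other $t$, both $P_t$ and $\tilde P_t$ are constant. The mirror statement holds for $R_t$, which $\tilde X_{t-1}$ displays.

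Let $G$ be the event that nothing is flagged. On $G$, each tilded variable is a one-to-one function of its untilded counterpart, and $G$ is independent of the window. As $\theta\to0$ we have $\Pr(G)\to1$, while the number of possible words stays fixed. Hence all joint entropies of tilded variables converge to the untilded ones.

We now make the construction stationary. Take independent copies $\tilde X^{(n)}$ of the word, one for each $n\in\mathbb Z$, and set

$$
Z_t=\big(\tilde X^{(t-j)}_j\big)_{j=-1}^{N}.
$$

This process is stationary and finitely dependent, and so ergodic. Its past at time $t$ is a collection of prefixes of independent words, and its future is the collection of the matching suffixes. Its causal states are therefore $(\tilde P^{(n)}_{t-n})_n$ and $(\tilde R^{(n)}_{t-n})_n$, in which only finitely many components are nonconstant.

Entropy adds over the independent copies. So the entropy of any subset of $V_L$ is the sum of the entropies of its time shifts in one word. Letting $\theta\to0$ gives the claim. ∎

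## IV. Atomic Taxonomy

### A. Indicial structure

Fix a nonempty $A\subseteq V_L$, and let $J(A)=\{j:Y_j\in A\}$. Suppose that $A$ contains $m$ symbols $X_{j_1},\dots,X_{j_m}$, listed in temporal order. These cut the state times into $m+1$ *segments*:

$$
\{0,\dots,j_1\},\quad\{j_1+1,\dots,j_2\},\quad\dots,\quad\{j_m+1,\dots,L\}.
$$

We call $A$ *regular* if, in each segment, the $P$'s in $A$ form an initial run and the $R$'s in $A$ form a final run. Runs may be empty. A regular set contains at least one source.

A segment is *$P$-full* if all of its $P$'s are in $A$, and *$R$-full* if all of its $R$'s are. If $j<k$ are consecutive elements of $J(A)$, the segment $\{j+1,\dots,k\}$ is the *gap* $(j,k]$. A gap is

- *solid* if it is both $P$-full and $R$-full;
- *forward* if it is $P$-full and $P_s\in\bar A$ for some $s>k$;
- *reverse* if it is $R$-full and $R_s\in\bar A$ for some $s\le j$.

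**Definition 2.** A regular set is *linked* if each gap is $P$-full or $R$-full, any gap with $j=-1$ is $P$-full, and any gap with $k=L$ is $R$-full. It is *basic* if each gap is solid, forward, or reverse.

Every basic set is linked. For regular $A$, define the information that its sources share given everything outside $A$:

$$
\varphi(A)=I[*Y_{J(A)}\mid\bar A].
$$

Finally, let $g_{-1}=0$, $g_0=1$, and $g_n=5g_{n-1}-2g_{n-2}$. Explicitly,

$$
g_n=\frac{\lambda_+^{n+1}-\lambda_-^{n+1}}{\sqrt{17}},\qquad\lambda_\pm=\frac{5\pm\sqrt{17}}2 .
$$

**Theorem 1.** *Let $L\ge1$.*

*(a) The atom $\alpha(A)$ is nonzero for some finite process if and only if $A$ is linked. There are*

$$
N_L=g_{L+1}-2
$$

*linked sets, and a single finite process makes all of their atoms nonzero.*

*(b) A linear identity among the entropies of $V_L$ holds for every finite process if and only if it is a linear combination of the following:*

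1. *$\alpha(A)=0$, for $A$ not regular;*
2. *$\varphi(A)=0$, for $A$ regular but not basic;*
3. *$H[S]=H[S']$, where $S'\subseteq V_L$ is the shift of $S\subseteq V_L$ by one time step.*

*(c) The number of linearly independent measures is*

$$
D_L=\dim\mathcal E_L=\tfrac12(5g_L-3g_{L-1})+(7-2L)2^{L-1}-2 .
$$

Table I lists the first cases, along with the number $d_L$ of basic sets. The proof occupies the next four subsections.

| $L$ | All atoms | Nonvanishing, $N_L$ | Basic, $d_L$ | Independent, $D_L$ |
|---|---|---|---|---|
| 1 | 31 | 21 | 17 | 14 |
| 2 | 255 | 103 | 71 | 54 |
| 3 | 2047 | 477 | 301 | 230 |
| 4 | 16383 | 2183 | 1331 | 1030 |

*Table I. Size of the taxonomy for a present of duration $L$.*

### B. Vanishing atoms

Suppose that $A$ is not regular. Then either $P_{t+1}\in A$ with $P_t,X_t\in\bar A$, or $R_t\in A$ with $X_t,R_{t+1}\in\bar A$. In both cases $\alpha(A)=0$ by (W1) and (F1).

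For regular $A$, Eq. (1) now gives

$$
\varphi(A)=\sum_{\substack{A'\subseteq A\ \text{regular}\\ J(A')=J(A)}}\alpha(A'). \tag{2}
$$

The regular sets with given sources form a product of chains, with one chain for the length of each run. Möbius inversion on this product gives

$$
\alpha(A)=\sum_{A'}(-1)^{|A\setminus A'|}\varphi(A'). \tag{3}
$$

Here $A'$ is obtained from $A$ by shortening any subfamily of its runs by one step each, without removing a source.

**Lemma 2.** *In every window, $\varphi(A)=0$ if $A$ is regular but not basic, and $\alpha(A)=0$ if $A$ is not linked.*

*Proof.* A nonbasic set has a gap $(j,k]$ that is neither $P$-full nor reverse, or one that is neither $R$-full nor forward. By time reversal it suffices to treat the first case. Then $P_k\in\bar A$.

Put $K_0=\{P_k,Y_{j+1},\dots,Y_{k-1}\}\subseteq\bar A$. By (W2), the left block $Y_{\le j}$ and the right block $Y_{\ge k}$ are independent given $K_0$. This independence survives conditioning on any function of one block and of the variables already conditioned on. We add the remaining members of $\bar A$ in the following order.

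- Each symbol belongs to $K_0$ or to one block.
- Each $P_s$ with $s\le k$ is a function of $K_0$ and the left block.
- Each $P_s$ with $s>k$, and each $R_s$ with $s>j$, is a function of $K_0$ and the right block.
- If some $R_s$ with $s\le j$ lies in $\bar A$, then the gap is not $R$-full, since it is not reverse. So $R_{j+1}\in\bar A$ has already been added, and $R_s$ is a function of $R_{j+1}$ and the left block.

The two blocks are thus independent given $\bar A$. Each contains a source of $A$, so $\varphi(A)=0$ by (F2).

Now let $A$ be regular but not linked. Up to time reversal, it has a gap that is not $P$-full and that either is not $R$-full or has $j=-1$. Every $A'$ in Eq. (3) has the same defect and so is not basic. Hence $\alpha(A)=0$. ∎

### C. Independent measures

**Lemma 3.** *For each basic $A$ there is a window $w_A$ with three properties:*

1. *The sources outside $A$ are constant.*
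2. *Every member of $A$ determines a source in $A$.*
3. *$\varphi(A)=1$.*

*Consequently, the $\varphi(A)$ with $A$ basic are linear coordinates on $\mathcal W_L$, and $\dim\mathcal W_L=d_L$.*

*Proof.* Write $J=J(A)$.

*Case 1: every gap is solid.* Let all members of $A$ equal one fair bit, and let all other variables be constant. Regularity gives (W1). If there are nonconstant sources on both sides of time $t$, then $t$ lies in a gap, where $P_t$ and $R_t$ both equal the bit. This gives (W2). The three properties are immediate.

*Case 2: some gap is not solid.* Up to time reversal, this gap is forward and not $R$-full. So one of its $R$'s lies in $\bar A$, and a later $P$ does too. Every solid gap before it is then forward, and every solid gap after it is reverse. Thus every gap is forward or reverse.

Let the $Y_j$ with $j\in J$ be independent fair bits, and let the other sources be constant. Give each gap $(j,k]$ the parity $Y_j\oplus Y_k$. Define the states as follows.

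- $P_t$ lists the parities of the forward gaps $(j,k]$ with $k<t$. If $P_t\in A$, it also lists the last source of $A$ with index less than $t$.
- $R_t$ lists the parities of the reverse gaps $(j,k]$ with $j\ge t$. If $R_t\in A$, it also lists the first source of $A$ with index at least $t$.

Regularity ensures that the listed sources exist. The definitions agree with $P_0=Y_{-1}$ and $R_L=Y_L$.

To check (W1), first let $X_t\notin A$. Then $P_{t+1}$ has the same parities as $P_t$, and it lists a source only if $P_t$ lists the same source. Now let $X_t\in A$. The only new source is $X_t$, and the only possible new parity is that of a forward gap $(j,t]$. Such a gap is $P$-full, so $P_t$ contains $Y_j$. The argument for $R_t$ is the mirror image.

Property (W2) holds because the sources are independent and each state depends on one side only.

The members of $\bar A$ are functions of the parities. They also determine every parity: a forward gap's parity appears in a later $P_s\in\bar A$, and a reverse gap's parity appears in an earlier $R_s\in\bar A$. Given $\bar A$, the sources in $A$ therefore determine one another and carry one bit. Hence $\varphi(A)=1$. The other two properties hold by construction.

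*Independence.* Evaluate $\varphi(A')$ on $w_A$. By (F1), it vanishes unless $J(A')\subseteq J(A)$. When $J(A')=J(A)$, it also vanishes unless $A'\supseteq A$.

Order the basic sets by increasing $|J|$ and then by decreasing size. The matrix of these evaluations is triangular with unit diagonal, so the basic $\varphi$'s are linearly independent on $\mathcal W_L$. By Lemma 2 and Eq. (3), they determine every atom. ∎

The atoms of irregular sets, together with the $\varphi$'s of regular sets, are coordinates on the whole space of vectors $\mathbf h$. So identities 1 and 2 of Theorem 1(b) cut out a space of dimension $d_L$. That space contains $\mathcal W_L$, and therefore equals it.

### D. Stationarity

Let $\rho_0,\rho_1:\mathcal W_L\to\mathcal W_{L-1}$ be the restrictions to the times $0,\dots,L-1$ and $1,\dots,L$, respectively.

**Lemma 4.** *$\mathcal E_L=\ker(\rho_0-\rho_1)$, and $\rho_0-\rho_1$ is onto.*

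*Proof.* Stationarity gives $\mathcal E_L\subseteq\ker(\rho_0-\rho_1)$.

Write $E_s$ for the padding maps $\mathcal W_L\to\mathcal W_L$, and $E'_s$ for those $\mathcal W_{L-1}\to\mathcal W_L$. Lemma 1 and linearity show that $\sum_sE_s$ and $\sum_sE'_s$ both map into $\mathcal E_L$. From the definition of padding,

$$
E_0=\mathrm{id},\qquad E_s=E'_{s-1}\rho_1\ \ (s\ge1),\qquad E_s=E'_s\rho_0\ \ (s\le-1).
$$

If $\rho_0\mathbf h=\rho_1\mathbf h=\mathbf y$, it follows that

$$
\mathbf h=\sum_sE_s\mathbf h-\sum_sE'_s\mathbf y\in\mathcal E_L .
$$

For surjectivity, note that $\rho_1E'_s=\rho_0E'_{s+1}$ and $\rho_0E'_0=\mathrm{id}$. So $(\rho_0-\rho_1)\sum_{s\ge0}E'_s$ telescopes to the identity. ∎

This proves Theorem 1(b) and shows that $D_L=d_L-d_{L-1}$.

We must still show that stationarity forces no linked atom to vanish. By Lemma 1, it suffices to find, for each linked $A$, a window for which $\alpha(A)$ is nonzero on $\sum_sE_s\mathbf h$.

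*Suppose $A$ contains no symbol.* Then it has at most one gap, which is solid. In the window $w_A$ of Case 1 we have $\alpha(A)=1$. Every shift of that window consists of constants and copies of one bit, so its atoms are nonnegative. The sum is positive.

*Suppose $A$ contains a symbol.* Set $A'=A\setminus\{R_0,P_L\}$. This set appears in Eq. (3) with coefficient $\pm1$. It is basic: with $R_0$ and $P_L$ outside it, the fullness that linkedness requires of each gap makes that gap forward or reverse.

So $\alpha(A)$ is a nontrivial combination of basic $\varphi$'s with source set $J(A)$. By the triangularity in Lemma 3, $\alpha(A)\ne0$ on some window whose sources outside $J(A)$ are constant.

Now shift $A$ by $s>0$ in this padded window. If $R_L\in A$, it moves to a constant. Otherwise, the last symbol of $A$ moves to a constant. Shifts by $s<0$ behave in the mirror way. By (F1), only $s=0$ contributes to the sum, which is therefore nonzero.

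Finally, run independent finitely dependent processes in parallel. The joint causal states are the tuples of individual causal states, so entropy vectors add. Take one process for each linked set, with positive integer multiplicities chosen outside finitely many hyperplanes. This makes all linked atoms nonzero at once.

### E. Counting

There are $2L+3$ linked sets with no symbol: $L+1$ runs of $P$'s, $L+1$ runs of $R$'s, and the set of all states. Each is basic.

For a linked set with at least one symbol, assign marks as follows. A segment other than the last is marked $-$ if it is not $R$-full. A segment other than the first is marked $+$ if it is not $P$-full. A segment with $n$ times then has these possibilities:

- An inner segment has one unmarked pattern, $n$ patterns marked $-$, and $n$ marked $+$.
- The first segment has $2$ unmarked patterns and $2n$ marked $-$. The factor of two records whether $P_0\in A$, that is, whether the segment is a gap.
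- The last segment has $2$ unmarked patterns and $2n$ marked $+$, in the same way.

Let $z$ count state times, of which there are $L+1$. Put $Q=1-5z+2z^2$ and

$$
u=\frac z{1-z},\qquad v=\frac z{(1-z)^2},\qquad\Omega=\frac1{1-u},\qquad\Gamma=\frac1{1-u-2v}=\frac{(1-z)^2}{Q}.
$$

Linked sets with a symbol have generating function $(2u+2v)^2\Gamma$. Therefore

$$
\sum_{L\ge0}N_Lz^L=\frac{3-z}{(1-z)^2}+\frac{4z(2-z)^2}{(1-z)^2Q}=\frac{5-2z}{Q}-\frac2{1-z}.
$$

Since $\sum_ng_nz^n=1/Q$, this gives $N_L=g_{L+1}-2$.

A linked set is basic exactly when each gap marked $-$ has a later $+$, and each gap marked $+$ has an earlier $-$. This leaves three disjoint cases.

- There are no marks. This contributes $4u^2\Omega$.
- There is one mark, on an end segment that is not a gap. This contributes $4uv\Omega$.
- The first mark is $-$ and the last is $+$. The part up to and including the first mark contributes $2v+2u\Omega v=2v\Omega$, so the total is $(2v\Omega)^2\Gamma$.

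Adding the sets with no symbol, we obtain

$$
\sum_{L\ge0}d_Lz^L=\frac{3+z-2z^2}{(1-z)^2(1-2z)}+\frac{4z}{(1-2z)^2Q}.
$$

Partial fractions give

$$
d_L=3g_L-g_{L-1}+(9-2L)2^L-2L-9 .
$$

Taking $d_L-d_{L-1}$ yields the formula for $D_L$. This completes the proof of Theorem 1. ∎

### F. A single measurement

For $L=1$ we use the indicial labels of Ref. [8], so that $0,1,2,3,4$ stand for $P_0,R_0,X_0,P_1,R_1$. That work calls $R_0$ and $P_1$ the *interior* states and $P_0$ and $R_1$ the *exterior* states. Define three *induced informations*:

$$
\begin{aligned}
\kappa^+&=I[P_0;X_0\mid R_0,P_1,R_1],\\
\kappa^-&=I[X_0;R_1\mid P_0,R_0,P_1],\\
\kappa^\pm&=I[P_0;R_1\mid R_0,P_1].
\end{aligned}
$$

Each measures a dependence that one interior state shields and the other restores.

**Theorem 2.** *For $L=1$, the nonvanishing atoms are exactly the twenty-one in Table II, and they have the signs shown there. Every linear identity among them follows from the values in the last four rows and from*

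$$
\begin{aligned}
\alpha_{012}+\alpha_{0123}&=\alpha_{234}+\alpha_{1234},\\
\alpha_0+\kappa^+&=\alpha_{23}+\alpha_{123}+\alpha_{0123},\\
\alpha_4+\kappa^-&=\alpha_{12}+\alpha_{123}+\alpha_{1234}.
\end{aligned}\tag{4}
$$

*The fourteen-atom diagram of Ref. [8] is correct for a given process if and only if*

$$
I[X_0;P_0,R_1\mid R_0,P_1]=\kappa^++\kappa^-+\kappa^\pm=0 . \tag{5}
$$

| Atoms | Meaning or value | Sign |
|---|---|---|
| $0,\ 03$ | parts of the forward crypticity $\chi^+$ | $\ge0$ |
| $4,\ 14$ | parts of the reverse crypticity $\chi^-$ | $\ge0$ |
| $2,\ 12,\ 23,\ 123$ | parts of the ephemeral information $r_\mu$ | $\ge0$ |
| $012,\ 234$ | transient binding informations | $\ge0$ |
| $0123,\ 1234$ | persistent binding informations | both |
| $0134$ | elusive information $\sigma_\mu$ | $\ge0$ |
| $01234$ | $q_\mu+\kappa^\pm$ | both |
| **$02,\ 24$** | $\kappa^+,\ \kappa^-$ | $\ge0$ |
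| **$023,\ 124$** | $-\kappa^+,\ -\kappa^-$ | $\le0$ |
| **$024$** | $\kappa^\pm$ | $\ge0$ |
| **$0234,\ 0124$** | $-\kappa^\pm,\ -\kappa^\pm$ | $\le0$ |

*Table II. The taxonomy of one measurement. The seven atoms in the last four rows are new. The enigmatic information is $q_\mu=I[P_0;X_0;R_1]$.*

*Proof.* The linked sets are the sixteen sets that contain $X_0$, together with $0$, $03$, $4$, $14$, and $0134$. Those that are not basic are $023$, $124$, $0234$, and $0124$. By Eq. (2), their identities read

$$
\alpha_{02}+\alpha_{023}=\alpha_{24}+\alpha_{124}=\alpha_{024}+\alpha_{0234}=\alpha_{024}+\alpha_{0124}=0 .
$$

By definition, $\alpha_{02}=\kappa^+$ and $\alpha_{24}=\kappa^-$. Since $\alpha_{04}=0$, Eq. (1) gives $\alpha_{024}=\kappa^\pm$.

The other meanings in Table II, as well as the equality in Eq. (5), follow from Eq. (1). For instance,

$$
q_\mu=\alpha_{024}+\alpha_{0234}+\alpha_{0124}+\alpha_{01234}=\alpha_{01234}-\kappa^\pm .
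$$

The shift identities state that $H[P_t]$, $H[R_t]$, and $I[P_t;R_t]$ agree at $t=0$ and $t=1$. Expanding them in atoms and rearranging gives Eq. (4).

For the signs, atoms with at most two indices are conditional entropies or conditional mutual informations. Equation (1) also gives

$$
\begin{aligned}
\alpha_{012}&=I[P_0;R_0\mid P_1,R_1], & \alpha_{234}&=I[P_1;R_1\mid P_0,R_0],\\
\alpha_{123}&=I[R_0;P_1\mid P_0,R_1], & \alpha_{0134}&=I[P_0;R_1\mid X_0].
\end{aligned}
$$

The remaining atoms $0123$, $1234$, and $01234$ involve states at both times. Only $s=0$ contributes to them in Lemma 1, so it is enough to find windows of each sign.

Each equals $1$ in its own window $w_A$. For negative values, let $U$ and $W$ be independent fair bits. The windows

$$
(P_0,R_0,X_0,P_1,R_1)=(U,W,W,U\oplus W,0)\quad\text{and}\quad(U,U,U\oplus W,W,W)
$$

have $\alpha_{0123}=-1$ and $\alpha_{01234}=-1$, respectively. Time reversal handles $\alpha_{1234}$. ∎

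Condition (5) holds whenever the interior states determine either the symbol or the exterior states. Every worked example in Ref. [8] is of one of these two kinds, so those examples are unaffected.

When the condition fails, the shortened formulas of that work no longer give irreducible atoms. For example, its transient ephemeral information is

$$
H[X_0\mid R_0,P_1]=\alpha_2+\kappa^++\kappa^-+\kappa^\pm .
$$

### G. Inequalities

The linear identities have a finite description. The linear inequalities do not. To see this, compare the information shared by the exterior states with that shared by the interior states:

$$
\Delta=I[P_0;R_1]-I[R_0;P_1].
$$

Also let $\delta=I[R_0;R_1\mid P_0]$. The binding information is $b_\mu=I[P_0;X_0\mid R_1]=I[P_0;R_0\mid R_1]$, since both expressions equal $I[P_0;R_0]-I[P_0;R_1]$.

**Theorem 3.** *Every finite process satisfies*

$$
\Delta\le \frac{b_\mu}{n}+n\delta\qquad(n=1,2,\dots), \tag{6}
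$$

*and hence $\Delta\le2\sqrt{b_\mu\delta}+\delta$. The exponent $1/2$ on $\delta$ is optimal. For every $L\ge1$, the closed convex cone generated by the entropy vectors of finite processes is not polyhedral.*

Inequality (6) is a form, with a cruder constant, of Matúš's non-Shannon inequalities [11], which extend that of Zhang and Yeung [12]. We include a short derivation. The min–max distribution used for sharpness, and the geometric argument, also come from Refs. [11, 13]. What is new is that causal states realize this behavior.

*Proof.* Put $P^{(0)}=P_0$ and $R^{(0)}=R_0$. For $i\ge1$, draw $P^{(i)}$ given $(R^{(i-1)},R_1)$, and then draw $R^{(i)}$ given $(P^{(i)},R_1)$. Use the conditional laws of $(P_0,R_0,R_1)$ and fresh randomness at each step.

Given $R_1$, the sequence $P^{(0)},R^{(0)},P^{(1)},\dots$ is a Markov chain. Each adjacent pair, together with $R_1$, has the original law.

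Fix $i\geq1$ and let $W=P^{(i)}$. Then $W$ is independent of $(P_0,P_1)$ given $(R_0,R_1)$. Using also $I[P_0;R_1\mid P_1]=0$, we have

$$
\begin{aligned}
I[P_0;R_1]=I[W;R_1]&\le I[W;P_1]+I[W;R_1\mid P_1],\\
I[W;P_1]&\le I[R_0;P_1]+I[W;R_1\mid R_0],\\
I[W;R_1\mid P_1]&\le I[W;R_1\mid P_0,P_1]\le I[W;R_1\mid P_0]+I[W;R_0\mid P_0,R_1].
\end{aligned}
$$

Now apply the chain rule along the sequence. Given all earlier terms, each $R^{(j)}$ adds at most $\delta$ of information about $R_1$. Each $P^{(j)}$ adds at most $I[P_0;R_1\mid R_0]=0$. So $I[W;R_1\mid R_0]\le(i-1)\delta$ and $I[W;R_1\mid P_0]\le i\delta$. This gives

$$
\Delta\le(2i-1)\delta+I[P^{(i)};R_0\mid R_1]-I[P^{(i)};P_0\mid R_1].
$$

Data processing gives

$$
I[P^{(i+1)};R_0\mid R_1]\le I[P^{(i+1)};P^{(1)}\mid R_1]=I[P^{(i)};P_0\mid R_1].
$$

Summing over $i=1,\dots,n$ therefore yields $n\Delta\le n^2\delta+b_\mu$, which is Eq. (6). For the square-root bound, take $n=\max\{1,\lceil\sqrt{b_\mu/\delta}\,\rceil\}$, or let $n\to\infty$ if $\delta=0$.

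For sharpness, let $R_0$ and $P_1$ be independent bits with $\Pr(R_0=1)=1/2$ and $\Pr(P_1=0)=\eta$. Set

$$
P_0=\min(R_0,P_1),\qquad R_1=\max(R_0,P_1),\qquad X_0=(1-R_0)P_1 .
$$

Then $P_1=\max(P_0,X_0)$ and $R_0=(1-X_0)R_1$, so (W1) holds. Each value of $R_0$ fixes either $P_0$ or $(X_0,R_1)$. Each value of $P_1$ fixes either $(P_0,X_0)$ or $R_1$. So (W2) holds as well.

The event $R_1=0$ has probability $\eta/2$ and forces $P_0=0$, which has probability $(1+\eta)/2$. Hence

$$
\Delta=I[P_0;R_1]\ge\frac\eta2\log\frac2{1+\eta}.
$$

Given $P_0=1$, the bits $R_0$ and $R_1$ are constant. Given $P_0=0$, their squared correlation is $\eta^2$. Bounding relative entropy by $\log(1+\chi^2)$, where $\chi^2$ is the chi-squared divergence, gives $\delta\le\eta^2\log e$.

In Lemma 1, only $s=0$ contributes to $\Delta$ and $\delta$, and the summed $b_\mu$ is at most $2$. So there are finite processes with bounded $b_\mu$, with $\delta=O(\eta^2)$, and with $\Delta\ge\eta/4$ for all small $\eta$.

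Suppose the cone for $L=1$ had finitely many generators. By Eq. (6), each generator with $\delta=0$ has $\Delta\le0$. Then $\Delta\le c\,\delta$ would hold throughout the cone for some constant $c$, contradicting the examples just given. Finally, a polyhedral cone for larger $L$ would project onto a polyhedral cone for $L=1$. ∎

## V. Processes

The induced informations already appear in small binary processes. Each example below concatenates independent triples $(U,V,Z)$, with a uniformly random phase. The noise bits $N$ and $N'$ are independent and equal $1$ with probability $\eta\in(0,\tfrac12)$. We write $h_2$ for the binary entropy.

### A. Noisy parity

Let $U$ and $V$ be independent fair bits, and let $Z=U\oplus V\oplus N$. This is a noisy version of the random–random–XOR process [14].

Aligned triples have odd parity with frequency $\eta$, and misaligned triples have it with frequency $1/2$. So the past and the future each determine the phase almost surely. There are five causal states in each direction. Besides the phase, they record the following.

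| $X_0$ | $P_0$ | $R_0$ | $P_1$ | $R_1$ |
|---|---|---|---|---|
| $U$ | – | – | $U$ | $V\oplus Z$ |
| $V$ | $U$ | $V\oplus Z$ | $U\oplus V$ | $Z$ |
| $Z$ | $U\oplus V$ | $Z$ | – | – |

Only the middle row contributes to $\kappa^\pm$. There, the interior states are independent of $N$. Given them, each of $U$, $V$, $Z$, and $N$ determines the other three. Hence

$$
\kappa^\pm=\tfrac13h_2(\eta)>0 .
$$

The three atoms $024$, $0234$, and $0124$, all absent from the fourteen-atom diagram, each approach $1/3$ bit in magnitude as $\eta\to1/2$.

The table also gives $r_\mu=h_2(\eta)$, $\alpha_2=0$, and $\alpha_{12}=\alpha_{23}=\alpha_{123}=h_2(\eta)/3$. The formulas in Table II of Ref. [8] reproduce the last three values. For the transient part, however, they give $H[X_0\mid R_0,P_1]=h_2(\eta)/3$. Their total is thus $\tfrac43r_\mu$.

### B. Noisy copies

Let $U$ be a fair bit, $V=U\oplus N$, and $Z=U\oplus N'$. Adjacent symbols agree with frequency $1/2$ only across the boundary between triples, so the phase is again determined.

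When $X_0=V$, the states record $P_0=P_1=U$, $R_1=Z$, and the integer sum $R_0=V+Z$. If that sum is $1$, then $V$ is a fair bit given $U$, and $Z=1-V$. If it is $0$ or $2$, both $V$ and $Z$ are fixed. In the other two phases an interior state determines $X_0$. Therefore

$$
\kappa^-=\tfrac13\Pr(V\ne Z)=\tfrac23\eta(1-\eta)>0 .
$$

The time reverse of this process has $\kappa^+$ equal to the same value.

## VI. Block Atom Algorithm

The enlarged taxonomy remains calculable in closed form. The inputs are the two $\epsilon$-machines and the switching probabilities $\Pr(R_t=r\mid P_t=p)$, which the algorithms of Refs. [6, 8] provide.

1. For each $p_0$, word $x_0\dots x_{L-1}$, and $r_L$, follow the forward machine through $p_1,\dots,p_L$. Assign the probability
$$
\Pr(p_0)\prod_{t=0}^{L-1}\Pr(x_t\mid p_t)\;\Pr(r_L\mid p_L).
$$
2. For outcomes of positive probability, follow the reverse machine from $r_L$ to obtain $r_{L-1},\dots,r_0$. This completes the joint law of $V_L$.
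3. Evaluate $\varphi(A)$ for each basic set, and set $\varphi(A)=0$ for the other regular sets.
4. Recover each linked atom from Eq. (3).

Step 1 is exact by shielding, step 2 by unifilarity, and steps 3 and 4 by Lemma 2. Only $O(\lambda_+^L)$ of the $2^{3L+2}-1$ atoms are needed, where $\lambda_+\approx4.56$. By Theorem 1, none of the linked atoms can be omitted in general.

## VII. Conclusion

For a present of any duration, unifilarity, shielding, and stationarity account for every linear identity among a process's symbols and causal states. Minimality of the states adds none. For one measurement, the taxonomy has twenty-one atoms, seven identities, and fourteen degrees of freedom. The seven additional atoms arise because knowing a predictor and a retrodictor together can reveal a dependence that either one alone shields.

Two questions remain. Our realizations use alphabets that grow with the window, and we have not determined whether a fixed alphabet forces further identities when $L$ is large. Also, Theorem 3 shows that the range of the atoms is not polyhedral, but it does not give that range exactly.
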